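\documentclass[12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\wk}[2]{[#1{\to}#2]}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\fold}{fold}

\title[A short proof of $b$-positivity]{A short proof of $b$-positivity for
non-orientable branched coverings}
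\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapuy and Do\l\k{e}ga proved that the logarithm of a Jack deformation of the
Hurwitz tau-function counts branched coverings by orientable and non-orientable
surfaces, each weighted by a power of the deformation parameter $b$. We give a
short, self-contained proof. The operator that adds an edge to a constellation
is self-adjoint and is triangular in a monomial basis. The Gram--Schmidt
process then replaces all the commutator calculations of the original proof.

The argument also gives the Virasoro-type constraints that Chapuy and
Do\l\k{e}ga left open for general $b$. As a result, the exponent of $b$ can be
defined by edge deletion alone, without passing to dual maps.
\end{abstract}

\maketitle

\section{Introduction}

{\bf A Jack deformation of Hurwitz numbers.}
The generating function of branched coverings of the sphere has a classical
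expansion in Schur functions. For three ramification points, Goulden and
Jackson~\cite{GJ96} conjectured that the series keeps an enumerative meaning
when Schur functions are replaced by the Jack functions $J_\la$ of parameter
$\alpha=1+b$, with $b$ recording non-orientability. Chapuy and
Do\l\k{e}ga~\cite{CD22} studied, for any $k\geq1$, the series
\begin{equation}\label{eq:tau}
\tau=\tau_b^{(k)}:=\sum_{\la}t^{|\la|}\,
\frac{J_\la(\pp)J_\la(\qq)J_\la(\underline{u_1})\cdots J_\la(\underline{u_k})}{j_\la}.
\end{equation}
Here $\la$ runs over all partitions, $J_\la$ is written in the power sums
$\pp=(p_i)_{i\ge1}$ or $\qq=(q_i)_{i\ge1}$, $j_\la$ is its squared norm, and
$\underline u=(u,u,\dots)$.

\smallskip
{\bf The positivity theorem.}
Their main result is the following. The terms are defined in
Section~\ref{sec:coverings}.

\begin{theorem}[{\cite[Theorem 1.1]{CD22}}]\label{thm:intro}
For every $k\geq1$,
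\[
(1+b)\,t\frac{\partial}{\partial t}\ln\tau=
\sum_f t^{|f|}\,b^{\nu(f)}\,p_{\la^{-1}(f)}\,q_{\la^0(f)}\,
u_1^{v_1(f)}\cdots u_k^{v_k(f)},
\]
where $f$ runs over the rooted generalized branched coverings of the sphere by a
connected surface with $k+2$ ramification points, and $\nu(f)$ is a nonnegative
integer that vanishes exactly when the surface is orientable. In particular, the
coefficients of the left-hand side lie in $\mathbb N[b]$.
\end{theorem}

We prove this theorem together with its precise form \cite[Theorem 5.10]{CD22},
which allows the weights given by any coherent measure of non-orientability. Both
are contained in Theorem~\ref{thm:main}.

\smallskip
{\bf Earlier work.}
The proof in~\cite{CD22} has two halves. The first deletes edges from maps, as in
La~Croix's thesis~\cite{LaC09}, and gives an equation for the right-hand side in
terms of an operator $\La$. The second and harder half shows that $\tau$ satisfies
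the same equation. It uses the Laplace--Beltrami operator, the Pieri rule, and two
families of nested commutators, which are computed with four auxiliary sets of
variables. This calculus is developed further in~\cite{BD23}. The Macdonald
analogue of the equation was proved in~\cite{BBD25} with path operators, again by
building the operators from commutators.

The operator $\La$ is also the Lax operator of Nazarov and Sklyanin~\cite{NS13}.
Mickler and Moll~\cite{MM23} deduced its eigenbasis from the main theorem
of~\cite{NS13}. Mickler~\cite{Mic23} then used the Pieri rule to describe how
multiplication by the extra variable acts on this basis. These are the results
closest to ours: the spectral statements of Section~\ref{sec:operator} are
essentially theirs, but we prove them directly and use none of these papers.

\smallskip
{\bf The method.}
Let $\La$ act on $\PP[y]$, where $\PP$ is the ring of symmetric functions. We split
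$\PP[y]$ into subspaces $Z_\la$ with $J_\la\in Z_\la$. The space $Z_\la$ has an
eigenvector of $\La$ for each box that can be added to $\la$, whose eigenvalue is
the content of that box, and multiplication by $y$ adds the box. This is proved
by noticing that two orthogonal bases are adapted to the same flag.

Now put $G(z)=\prod_{j=1}^k(z+u_j)$, and let $\hG$ act on $Z_\la$ by the product of
the values of $G$ at the contents of $\la$. Then
\[
\hG\La=\La\hG,\qquad \hG\,y=y\,G(\La)\,\hG .
\]
The series $\tau$ is the image under $\hG$ of the Cauchy kernel, so these relations
turn an obvious equation for the kernel into
\begin{equation}\label{eq:introConstraint}
\La\tau=\sum_{m\geq1}t^mq_m\big(yG(\La)\big)^m\tau .
\end{equation}
This is the edge-deletion equation of constellations.

Several ingredients are borrowed. The edge deletion is that of~\cite{CD22}; we only
shorten its analysis by reading colours along faces. The expression of $\La$ as a
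Dunkl--Cherednik operator is known~\cite{SV13,KMS16}. Diagonalizing a triangular
self-adjoint operator is the standard way to construct Jack and Macdonald
polynomials~\cite{Mac95,Opd95}, and our partial order is a lexicographic version of
the order on superpartitions~\cite{DLM12}. Content-product operators are classical
for Schur functions~\cite{OS00}, and extending a diagonal operator to a space with
extra variables is an idea familiar from~\cite{CM18}. What we add is the direct
construction of the spaces $Z_\la$ and their use to prove
Theorem~\ref{thm:intro}.

\smallskip
{\bf Constraints.}
Equation~\eqref{eq:introConstraint} is the system of constraints stated for
$b\in\{0,1\}$ in \cite[Remark 5]{CD22} and left open there for general $b$. Special
cases and related constraints were proved in~\cite{BCD23,BN23,CDO24}; we have not
found the general case in the literature. It simplifies the combinatorial half as
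well, because it removes the need to alternate between maps and their duals.

\smallskip
{\bf Plan of the paper.}
Section~\ref{sec:coverings} translates coverings into constellations.
Section~\ref{sec:weights} defines the $b$-weights and proves the decomposition
equation. Section~\ref{sec:operator} diagonalizes $\La$.
Section~\ref{sec:tau} derives the equations for $\tau$ and concludes. The only
results we quote are the two standard properties of Jack functions listed in
Section~\ref{subsec:Jack}.

\section{Coverings and constellations}\label{sec:coverings}

The objects in this section are those of \cite[Section 2]{CD22}. The integer
$k\ge1$ is fixed throughout.

\subsection{Generalized branched coverings}

Let $\Sph_+$ be the closed upper hemisphere, and let $\fold:\Sph\to\Sph_+$ identify
the two hemispheres by reflection. Mark points $s_{-1},s_0,\dots,s_k$ in this order
along the equator. They make $\Sph_+$ a polygon with $k+2$ sides.

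\begin{definition}
Let $\mathcal S$ be a closed connected surface. A continuous map
$f:\mathcal S\to\Sph_+$ is a \emph{generalized branched covering} if its composition
with the orientation double cover $\widetilde{\mathcal S}\to\mathcal S$ equals
$\fold\circ\tilde f$ for some branched covering
$\tilde f:\widetilde{\mathcal S}\to\Sph$ that is unramified outside the marked
points. The marked points are called \emph{ramification points}, even if the
ramification there is trivial.
\end{definition}

Locally, $f$ is a branched covering followed by the fold. It therefore cuts
$\mathcal S$ into copies of the polygon, called \emph{sheets}, and each side of a
sheet is glued to the same side of another sheet. Conversely, every connected gluing
of this kind defines a generalized branched covering: $\tilde f$ sends an oriented
sheet to the upper or lower hemisphere according to its orientation.

If there are $2n$ sheets, the \emph{degree} is $|f|=n$. A point above $s_i$ that is
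surrounded by $2d$ sheets contributes a part $d$ to the \emph{profile}
$\la^i(f)\vdash n$, and $v_i(f)$ is the number of points above $s_i$. A
\emph{rooted} covering has a distinguished sheet. Rooted coverings are counted up to
homeomorphisms that preserve $f$ and the root.

\subsection{Maps, contours, and constellations}

A \emph{map} is a connected graph cellularly embedded in a closed surface, up to
homeomorphism. We view maps as ribbon graphs, so that faces are boundary components
and edges can be added or deleted. Vertices have colours in $\{0,\dots,k\}$, and
the colours of adjacent vertices differ by one. A map is \emph{rooted} if it has a
distinguished oriented corner of colour $0$. Rooted maps have no nontrivial
automorphism. We allow the rooted map $\bullet$ with one vertex and no edge.

Going once around a face from an oriented corner, we read a closed walk on
$\{0,\dots,k\}$, which we call the \emph{contour}. Write $\wk ij$ for the monotone
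walk from $i$ to $j$, denote concatenation by juxtaposition, and put
\[
S_j=\wk0j\wk j0,\qquad W=S_k .
\]
A face has \emph{degree} $d\geq1$ if its contour from a corner of colour $0$ is
$W^d$.

\begin{definition}
A \emph{constellation} is a map in which every face has contour $W^d$ for some
$d\ge1$. Its \emph{size} $|M|$ is its number of corners of colour $0$. We write
$\CC$ for the set of rooted constellations, $v_i(M)$ for the number of vertices of
colour $i$, and
\[
\kappa(M)=\prod_{\text{faces }F}p_{\deg F}
\prod_{v\text{ of colour }0}q_{\deg v}\ \prod_{i=1}^ku_i^{v_i(M)}.
\]
\end{definition}

Call a corner \emph{regular} if its colour is $0$ or $k$, or if its two edges lead
to different colours. A map with at least one edge is a constellation exactly when
all its corners are regular, which is the definition used in~\cite{CD22}.

\begin{proposition}\label{prop:dictionary}
Rooted generalized branched coverings $f$ are in bijection with rooted
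constellations $M$ on the same surface. Under this bijection $|M|=|f|$ and
$\kappa(M)=p_{\la^{-1}(f)}q_{\la^0(f)}\prod_{i=1}^k u_i^{v_i(f)}$.
\end{proposition}

\begin{proof}
Let $M$ be the preimage of the equatorial path $s_0s_1\cdots s_k$, and give colour
$i$ to the points above $s_i$. The $2d$ sheets around a point above $s_{-1}$ form a
face with contour $W^d$. Conversely, the sheets are recovered by joining a new point
in each face to all its corners of colours $0$ and $k$. Each oriented corner of
colour $0$ points into one sheet, and this matches the two notions of root.
\end{proof}

Reflecting the polygon by $s_{-1}\leftrightarrow s_0$ and
$s_i\leftrightarrow s_{k+1-i}$ for $1\le i\le k$ defines an involution
$M\mapsto M^*$ of $\CC$, called \emph{duality}. It preserves the surface and the
size, and it exchanges the root face with the root vertex. Moreover
$\kappa(M^*)=\pi\kappa(M)$, where $\pi$ exchanges $p_i\leftrightarrow q_i$ and
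$u_i\leftrightarrow u_{k+1-i}$. We use only these properties, so one may equally
take the convention that duality moves the root across the side $s_{-1}s_0$.
Duality is needed only to recover the particular weights of~\cite{CD22}.

\section{$b$-weights and the decomposition equation}\label{sec:weights}

\subsection{Partial constellations}

\begin{definition}
For $0\le j\le k$, let $\CC_j$ be the set of rooted maps whose contour from the root
is $S_jW^d$ for some $d\geq0$, and whose other faces have contours $W^i$ with
$i\ge1$. The \emph{peak} of $M\in\CC_j$ is the corner reached after $j$ steps from
the root. The \emph{marking} of $M$ is
\[
\kappa_j(M)=y^d\prod_{\text{non-root faces }F}p_{\deg F}
\prod_{\substack{v\text{ of colour }0\\ \text{non-root}}}t^{\deg v}q_{\deg v}\
\prod_{i=1}^ku_i^{v_i(M)}.
\]
\end{definition}

Thus $\CC_k=\CC$ and $\CC_0=\CC\cup\{\bullet\}$, and $\kappa_0=y\kappa_k$ on $\CC$.
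For $j\ge1$, a rooted map lies in $\CC_j$ exactly when its first $j$ steps go up, the
next step goes down, and all corners other than the peak are regular. If $M\in\CC$
has a root face of degree $i$ and a root vertex of degree $m$, we put
\[
\vec\kappa(M)=t^mq_m\,\kappa_0(M)=t^{|M|}\,\frac{y^i}{p_i}\,\kappa(M).
\]

Fix $1\le j\le k$ and $N\in\CC_{j-1}$, with root contour $S_{j-1}W^d$. A \emph{slot}
is an oriented corner of colour $j$ whose contour starts with a step down. Each
factor $W$ of a face contains exactly one slot for each direction of travel, also
when $j=k$. In a constellation, following a slot down to colour $0$ is a bijection
from slots to possible roots.

To \emph{join} the peak of $N$ to a slot is to add an edge between these two
corners. Of the two possible twists, we take the one for which the tour of the root
face, on reaching the peak, crosses the new edge and continues in the direction of
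the slot. We consider five kinds of \emph{extensions} of $N$:
\begin{itemize}
\item a \emph{leaf} connects the peak to a new vertex of colour $j$;
\item a \emph{bridge} joins it to a slot of a disjoint constellation $K$, which we
root by following the slot down;
\item a \emph{handle} joins it to a slot in a non-root face of $N$;
\item a \emph{diagonal} joins it to a slot of the root face oriented like the root;
\item a \emph{twisted diagonal} joins it to a slot of the root face oriented the
other way.
\end{itemize}
When $j=1$, the corner just before the new edge becomes the root.

\begin{lemma}\label{lem:extension}
Every extension of an element of $\CC_{j-1}$ lies in $\CC_j$, and every $M\in\CC_j$
arises in exactly one way. The extensions of $N$ are as follows.
\[
\begin{array}{l|l|c}
\text{kind}&\text{number}&\kappa_j(M)/\kappa_{j-1}(N)\\ \hline
\text{leaf}&\text{one}&u_j\\
\text{bridge}&\text{one for each }K\in\CC&\vec\kappa(K)\\
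\text{handle}&2i\text{ for each non-root face of degree }i&y^i/p_i\\
\text{diagonal}&\text{one for each }1\le i\le d&p_i/y^i\\
\text{twisted diagonal}&d&1
\end{array}
\]
\end{lemma}

\begin{proof}
We read the new root contour in each case. For a leaf it is $S_jW^d$. For a bridge
or handle to a face of degree $i$, the tour crosses the new edge, goes around that
face, and crosses back. It reads
\[
\wk0j\cdot\wk j0W^{i-1}\wk0k\wk kj\cdot\wk j0W^d=S_jW^{d+i}.
\]
Now let the slot lie in the $i$-th factor $W$ of the root face. For a diagonal, the
tour reads $S_jW^{d-i}$. The skipped part $\wk{j-1}0W^{i-1}\wk0k\wk kj$ and the new
edge bound a face of degree $i$. For a twisted diagonal, the tour runs backwards from
the slot to the peak, crosses the edge again, and goes on forwards. It reads
\[
\wk0j\cdot\wk j0W^{i-1}\wk0j\cdot\wk jk\wk k0W^{d-i}=S_jW^d.
\]
This proves the first assertion and the table.

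Conversely, let $M\in\CC_j$. The added edge can only be the $j$-th edge $e$ after the
root. Deleting $e$ changes only the corners at its two ends.

Consider the end of colour $j$. If it has degree one, we are in the leaf case.
Otherwise the peak merges with a regular corner. The other edge of the peak leads to
colour $j-1$, and the other edge of the regular corner leads to colour $j+1$ unless
$j=k$. The merged corner is therefore regular, and the direction of the tour makes it
a slot.

Consider the end of colour $j-1$. If $j=1$, the resulting corner is the new root. If
$j>1$, two regular corners merge, and both edges of the merged corner lead to colour
$j-2$, so it is the new peak.

Hence the component $N$ of the root lies in $\CC_{j-1}$, and the other component, if
there is one, is a single vertex or a constellation. So $M$ is an extension of $N$,
and all the data of the extension are determined by $M$.
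\end{proof}

\subsection{Weights}

\begin{definition}
An \emph{edge weighting} $\rho$ assigns an element of $\QQ[b]$ to each extension,
subject to the following rules. Leaves, bridges and diagonals have weight $1$.
Twisted diagonals have weight $b$. The $2i$ handles from a given $N$ to a given face
of degree $i$ have total weight $i(1+b)$.

The weighting is \emph{integral} if every handle has weight $1$ or $b$, and if a
handle added to an orientable map has weight $1$ exactly when the result is
orientable.
\end{definition}

Integral weightings exist. For each $N$, choose an orientation of every non-root
face; if $N$ is orientable, take the orientations induced by that of the root. Give a
handle weight $1$ if its slot agrees with the chosen orientation, and weight $b$
otherwise. A face of degree $i$ has $i$ slots of each sort.

By Lemma~\ref{lem:extension} we may write $\rho(M)$ for the weight of the extension
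that produces $M\in\CC_j$, $j\geq1$.

\begin{definition}\label{def:weight}
The \emph{$b$-weight} $w$ is defined by induction on the number of edges. Put
$w(\bullet)=1$, and regard the other elements of $\CC_0$ as elements of $\CC_k$. If
$M$ is an extension of $N$, put
\[
w(M)=\begin{cases}w(N)\,w(K)&\text{for a bridge to }K,\\
\rho(M)\,w(N)&\text{otherwise.}\end{cases}
\]
The variant $w^*$ is defined in the same way, except that a bridge gives
$w^*(M)=w^*(N)\,w^*(K^*)$.
\end{definition}

\begin{lemma}\label{lem:orientable}
If $\rho$ is integral, then $w(M)$ and $w^*(M)$ are powers of $b$, and each of them
equals $1$ exactly when $M$ is orientable.
\end{lemma}

\begin{proof}
In each of the five cases, $M$ is orientable if and only if $N$ is orientable, $K$ is
orientable (when present), and $\rho(M)=1$. Duality preserves orientability, so the
claim follows by induction.
\end{proof}

\begin{remark}[Measures of non-orientability]\label{rem:MON}
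A \emph{measure of non-orientability} (MON) \cite[Definition 3.1]{CD22} assigns a
weight to each edge of a coloured map, depending only on the component of that edge.
It follows our rules for leaves, bridges and both kinds of diagonals. It also gives
total weight $1+b$ to the two ways of connecting two corners in distinct faces of a
connected map. It is \emph{coherent} \cite[Definition 3.2]{CD22} if, for any face with
an even number of corners of colour $j$, the following holds: two edges from a fixed
corner of colour $j-1$ to consecutive such corners, with opposite twists, have total
weight $1+b$.

A coherent MON restricts to an edge weighting. Indeed, if $j=k$, the $2i$ slots of a
face are the two orientations of $i$ corners, and the first condition pairs them off.
If $j<k$, they lie at $2i$ distinct corners with alternating orientations, and
coherence pairs them off. A MON that is integral in the sense of~\cite{CD22} gives an
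integral weighting.

The weight $\vec\rho$ of~\cite{CD22} is obtained by deleting the paths of length $k$
that leave the root vertex, one after another, and then recursing on the duals of the
detached components. It is therefore our $w^*$. Here each path is deleted from its far
end. This is the order for which the weights are computed in
\cite[Propositions 4.4 and 4.5]{CD22}, although Definition~3.6 there lists the edges
of a path starting from the root.
\end{remark}

\subsection{Generating functions}

Let $\alpha=1+b$ and $\PP=\QQ(b)[p_1,p_2,\dots]$. Define linear operators on $\PP[y]$
by setting, for $g\in\PP$,
\begin{align}
\La(y^dg)&=\sum_{i\geq1}y^{d+i}\,\alpha i\frac{\partial g}{\partial p_i}
+\sum_{i=1}^dy^{d-i}p_i\,g+bd\,y^dg,\label{eq:Lambda}\\
\Theta(y^dg)&=p_d\,g\quad(d\ge1),\qquad\Theta(g)=0.\notag
\end{align}
All operators act coefficientwise on power series in $t$ with coefficients in
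$\PP[y][\qq,u_1,\dots,u_k]$. A series that appears inside an operator acts by
multiplication. Recall that $G(z)=\prod_{j=1}^k(z+u_j)$, and note that
$\Theta\vec\kappa(M)=t^{|M|}\kappa(M)$. Put
\[
\Phi=\sum_{K\in\CC}w(K)\,\vec\kappa(K),\qquad
\Phi^*=\sum_{K\in\CC}w^*(K^*)\,\vec\kappa(K),
\]
and let $\CC^{[m]}\subset\CC$ consist of the constellations whose root vertex has
degree $m$.

\begin{proposition}[Decomposition equation]\label{prop:decomposition}
Let $\rho$ be an edge weighting, and let $(\omega,\Xi)$ be either $(w,\Phi)$ or
$(w^*,\Phi^*)$. For every $m\geq1$,
\begin{equation}\label{eq:decomposition}
\sum_{M\in\CC^{[m]}}\omega(M)\,\vec\kappa(M)=t^mq_m\big(y\,G(\La+\Xi)\big)^m\,1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $N\in\CC_{j-1}$. By Lemma~\ref{lem:extension}, the sum of $\omega(M)\kappa_j(M)$
over all extensions $M$ of $N$ is
\[
(\La+\Xi+u_j)\,\omega(N)\kappa_{j-1}(N).
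\]
Indeed, handles, diagonals and twisted diagonals give the three terms
of~\eqref{eq:Lambda}, bridges give $\Xi$, and the leaf gives $u_j$.

A round of extensions $j=1,\dots,k$ leads from $\CC_0$ to $\CC_k$ and raises the
degree of the root vertex by one. Regarding the result as an element of $\CC_0$
multiplies its marking by $y$. Each element of $\CC^{[m]}$ is obtained exactly once
from $\bullet$ by $m$ rounds. Finally, $\vec\kappa=t^mq_m\kappa_0$ on $\CC^{[m]}$.
\end{proof}

\begin{example}
For $k=1$ and $u=u_1$, summing~\eqref{eq:decomposition} over $m$ and iterating gives
\[
\Phi=t\,q_1uy+t^2\big(q_1^2uy^2+q_2u^2y^2+q_2uyp_1+b\,q_2uy^2\big)+O(t^3).
\]
The four terms of size $2$ are the two paths, the double edge in the sphere, and the
double edge in the projective plane.
\end{example}

\section{The operator $\La$: triangularity and eigenvectors}\label{sec:operator}

Our identities are identities in $\QQ(\alpha)$, so we may take $\alpha$ to be a
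positive transcendental real number. The scalar products below are then positive
definite. Partitions of the same size are ordered \emph{lexicographically}. We write
$\la\nearrow\mu$ if $\mu$ is obtained from $\la$ by adding a box. The box in row $r$
and column $s$ has \emph{content} $c=\alpha(s-1)-(r-1)$. Since $\alpha$ is irrational,
a box is determined by its content.

\subsection{Jack symmetric functions}\label{subsec:Jack}

Identify $\PP$ with the ring of symmetric functions, with monomial basis $m_\la$. Its
scalar product is $\langle p_\la,p_\mu\rangle=\delta_{\la\mu}z_\la\alpha^{\ell(\la)}$,
where $z_\la=\prod_i i^{n_i}n_i!$ if $\la$ has $n_i$ parts equal to $i$. The adjoint of
multiplication by $p_i$ is $\alpha i\,\partial/\partial p_i$. We use the following
facts \cite[Theorems 1.1 and 5.4]{Sta89}; see also \cite[Section VI.10]{Mac95}.
\begin{itemize}
\item[(J1)] The $J_\la$ are pairwise orthogonal, and $J_\la$ is a nonzero multiple of
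$m_\la$ plus a combination of the $m_\mu$ with $\mu<\la$.
\item[(J2)] $J_\la(\underline u)=\prod_{\square\in\la}(u+c(\square))$.
\end{itemize}
Property (J1) is the definition of $J_\la$ up to a scalar, since the lexicographic
order refines dominance. Put $j_\la=\langle J_\la,J_\la\rangle$. Computing the
reproducing kernel of $\PP$ in the orthogonal bases $(J_\la)$ and $(p_\la)$ gives the
Cauchy identity
\begin{equation}\label{eq:Cauchy}
E:=\sum_\la t^{|\la|}\frac{J_\la(\pp)J_\la(\qq)}{j_\la}
=\exp\sum_{m\geq1}\frac{t^mp_mq_m}{\alpha m}.
\end{equation}

Grade $\PP[y]$ by $\deg y=1$ and $\deg p_i=i$, and extend the scalar product by
$\langle y^dg,y^eh\rangle=\delta_{de}\langle g,h\rangle$ for $g,h\in\PP$. Multiplication
by $y$ is then an isometry whose image is orthogonal to $\PP$. The operator $\La$
preserves degrees. It is \emph{self-adjoint}, because the first two terms
of~\eqref{eq:Lambda} are adjoint to each other and the third is diagonal.

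\subsection{Triangularity}

Take variables $x_0,x_1,x_2,\dots$ and substitute
\[
y=x_0,\qquad p_i=x_0^i+x_1^i+x_2^i+\cdots .
\]
This identifies $\PP[y]$ with the ring of polynomials in $x_0$ whose coefficients are
symmetric functions of $x_1,x_2,\dots$, because that ring is freely generated by $y$
and the $p_i-y^i$. If $\sigma_r$ exchanges $x_0$ and $x_r$, then
\begin{equation}\label{eq:Dunkl}
\La=\alpha x_0\frac{\partial}{\partial x_0}
+\sum_{r\geq1}\frac{x_r}{x_0-x_r}(1-\sigma_r).
\end{equation}
Indeed, on $y^dg$ the first term gives
$\alpha d\,y^dg+\sum_i y^{d+i}\alpha i\,\partial g/\partial p_i$. Since $g$ is fixed by
every $\sigma_r$, the sum over $r$ gives $\sum_{i=1}^dy^{d-i}(p_i-y^i)g$. These add up
to~\eqref{eq:Lambda}.

The \emph{shape} of a monomial $X=x_0^{a}x_1^{a_1}x_2^{a_2}\cdots$ is the partition
formed by all its exponents. Its \emph{type} is the pair $(\la,\mu)$ of the shapes of
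$X$ and $x_0X$. Then $\la\nearrow\mu$, and the box $\mu/\la$ lies in column $a+1$ and
has content
\begin{equation}\label{eq:content}
c(\mu/\la)=\alpha a-\#\{r\geq1:a_r>a\}.
\end{equation}
Every pair $\la\nearrow\mu$ is a type, and it determines $X$ up to a permutation of
$x_1,x_2,\dots$. So the sums $m_{\la,\mu}$ of all monomials of type $(\la,\mu)$ form a
basis of $\PP[y]$. Order the types of a given degree by
\[
(\la',\mu')\preceq(\la,\mu)\quad\Longleftrightarrow\quad
\la'\le\la\ \text{ and }\ \mu'\le\mu,
\]
and let $I_{\la,\mu}$ be the span of the $m_{\la',\mu'}$ with
$(\la',\mu')\prec(\la,\mu)$.

\begin{lemma}\label{lem:triangular}
We have $\La m_{\la,\mu}\in c(\mu/\la)\,m_{\la,\mu}+I_{\la,\mu}$.
\end{lemma}

\begin{proof}
Let $X$ be a monomial of type $(\la,\mu)$. The $r$-th summand of~\eqref{eq:Dunkl}
replaces the factor $x_0^ax_r^e$ of $X$ by
\[
\operatorname{sgn}(a-e)\sum_{\substack{a'+e'=a+e\\ \min(a,e)\le a'<\max(a,e)}}
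x_0^{a'}x_r^{e'} .
\]
In each term, both $a'+1$ and $e'$ are at most $\max(a,e)$. So each of the
replacements $\{a,e\}\to\{a',e'\}$ and $\{a+1,e\}\to\{a'+1,e'\}$ keeps the sum and does
not increase the maximum. Hence neither $\la$ nor $\mu$ increases.

The type is unchanged only if $a'=a$. Such a term occurs exactly when $e>a$, and it
equals $-X$. The first term of~\eqref{eq:Dunkl} contributes $\alpha aX$, and we
conclude by~\eqref{eq:content}.
\end{proof}

\subsection{Two orthogonal bases}

Let $\psi_{\la,\mu}$ be $m_{\la,\mu}$ minus its orthogonal projection on
$I_{\la,\mu}$.

\begin{proposition}\label{prop:eigen}
The $\psi_{\la,\mu}$ form an orthogonal basis of $\PP[y]$, and
$\La\psi_{\la,\mu}=c(\mu/\la)\,\psi_{\la,\mu}$.
\end{proposition}

\begin{proof}
They form a basis by triangularity. By Lemma~\ref{lem:triangular}, the space
$I_{\la,\mu}$ is stable under $\La$ and contains $(\La-c(\mu/\la))\psi_{\la,\mu}$. This
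vector is also orthogonal to $I_{\la,\mu}$, since $\La$ is self-adjoint. So it is zero.

Eigenvectors of different degrees or with different eigenvalues are orthogonal. Now
take two distinct types of the same degree with $c(\mu/\la)=c(\mu'/\la')$. The two
boxes coincide, so $\mu-\la=\mu'-\la'$ as integer vectors. The lexicographic order is
invariant under translation, so the two types are comparable, say
$(\la',\mu')\prec(\la,\mu)$. Then $\psi_{\la',\mu'}$ lies in $I_{\la,\mu}$ and is
therefore orthogonal to $\psi_{\la,\mu}$.
\end{proof}

The next statement is the key step.

\begin{proposition}\label{prop:twoBases}
For every partition $\la$,
\[
\Span\{\psi_{\la,\mu}:\la\nearrow\mu\}
=\Span\big(\{J_\la\}\cup\{y\,\psi_{\eta,\la}:\eta\nearrow\la\}\big).
\]
We denote this space by $Z_\la$, so that $\PP[y]=\bigoplus_\la Z_\la$.
\end{proposition}

\begin{proof}
Call the two sides $A_\la$ and $B_\la$. The spaces $A_\la$ are pairwise orthogonal. So
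are the spaces $B_\la$, by (J1) and because multiplication by $y$ is an isometry with
image orthogonal to $\PP$.

Let $F_\la$ consist of the elements of $\PP[y]$ of degree $|\la|$ in which every
monomial has shape at most $\la$. It has the basis $m_{\gamma,\mu}$ with $\gamma\le\la$.
The $\psi$'s are triangular in their first index, so
\[
F_\la=\bigoplus_{\gamma\le\la}A_\gamma .
\]
On the other hand, the monomials of shape $\gamma$ that are divisible by $x_0$ make up
the elements $y\,m_{\eta,\gamma}$ with $\eta\nearrow\gamma$. The remaining monomials of
shape $\gamma$ have sum $m_\gamma-\sum_\eta y\,m_{\eta,\gamma}$, where $m_\gamma\in\PP$
is the monomial symmetric function of all of $x_0,x_1,\dots$. Hence the $m_\gamma$ and
the $y\,m_{\eta,\gamma}$ with $\gamma\le\la$ form another basis of $F_\la$. By (J1), and
because the $\psi$'s are also triangular in their second index,
\[
F_\la=\bigoplus_{\gamma\le\la}B_\gamma .
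\]
Thus $A_\la$ and $B_\la$ are both the orthogonal complement of
$\sum_{\gamma<\la}F_\gamma$ in $F_\la$.
\end{proof}

\section{Equations for the tau-function}\label{sec:tau}

\subsection{The content-product operator}

Let $\hG$ be the operator that acts on $Z_\la$ as multiplication by
$G_\la:=\prod_{\square\in\la}G(c(\square))$. Since $J_\la\in Z_\la$, equations
\eqref{eq:tau} and \eqref{eq:Cauchy} together with (J2) give
\begin{equation}\label{eq:tauGE}
\tau=\hG E .
\end{equation}

\begin{lemma}\label{lem:relations}
The operator $\hG$ commutes with $\La$ and $\Theta$, and
$\hG\,y=y\,G(\La)\,\hG$.
\end{lemma}

\begin{proof}
Both $\hG$ and $\La$ are diagonal in the basis $(\psi_{\la,\mu})$, so they commute. Let
$\varepsilon$ be the projection of $\PP[y]$ onto $\PP$ with kernel $y\PP[y]$. Both $\hG$
and $\varepsilon$ are diagonal in the basis formed by the $J_\la$ and the
$y\psi_{\eta,\la}$, so they commute too. By~\eqref{eq:Lambda} we have
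$\Theta=\varepsilon\La$, which therefore commutes with $\hG$. Finally,
$\psi_{\la,\mu}\in Z_\la$ and $y\psi_{\la,\mu}\in Z_\mu$, so
\[
\hG\,y\,\psi_{\la,\mu}=G_\mu\,y\,\psi_{\la,\mu}
=y\,G(c(\mu/\la))\,G_\la\,\psi_{\la,\mu}=y\,G(\La)\,\hG\,\psi_{\la,\mu}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:equations}
The series $\tau$ satisfies
\begin{align}
\La\tau&=\sum_{m\geq1}t^mq_m\big(yG(\La)\big)^m\tau,\label{eq:pEquation}\\
\alpha m\frac{\partial\tau}{\partial q_m}&=t^m\,\Theta\big(yG(\La)\big)^m\tau
\qquad(m\geq1).\label{eq:qEquation}
\end{align}
\end{theorem}

\begin{proof}
The exponential form of $E$ gives $\La E=\sum_{m\ge1}t^mq_my^mE$ and
$\alpha m\,\partial E/\partial q_m=t^m\Theta y^mE$. Apply $\hG$ to both equations, and
use~\eqref{eq:tauGE} and Lemma~\ref{lem:relations}.
\end{proof}

\begin{remark}
Even (J2) follows from this argument. For the series $\hG E$, the proof
of~\eqref{eq:pEquation} uses only (J1). Take $k=1$ and $q_m=\delta_{m,1}$. The equation
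then says that $\alpha i\,\partial(\hG E)/\partial p_i=t^iu_1\hG E$ for all $i$, so $\hG E$
is the kernel~\eqref{eq:Cauchy} at $\qq=\underline{u_1}$. With the usual normalization
$[p_1^{|\la|}]J_\la=1$, comparing coefficients of $J_\la(\pp)$ gives (J2).
\end{remark}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $\rho$ be an edge weighting, for instance the one given by a coherent MON, and let
$\omega$ be either $w$ or $w^*$. Then
\begin{align}
\sum_{i\geq1}y^i\,(1+b)\,i\frac{\partial}{\partial p_i}\ln\tau
&=\sum_{M\in\CC}\omega(M)\,\vec\kappa(M),\label{eq:refined}\\
(1+b)\,t\frac{\partial}{\partial t}\ln\tau
&=\sum_{M\in\CC}\omega(M)\,t^{|M|}\kappa(M).\label{eq:main}
\end{align}
If $\rho$ is integral, then $\omega(M)=b^{\nu(M)}$ for a nonnegative integer $\nu(M)$
that vanishes exactly when $M$ is orientable.
\end{theorem}

\begin{proof}
Let $\Psi$ be the left-hand side of~\eqref{eq:refined}. Since $\tau$ does not involve
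$y$, the Leibniz rule gives $\La(R\tau)=\tau\cdot(\La+\Psi)R$ for every series $R$.
Dividing~\eqref{eq:pEquation} by $\tau$ therefore yields
\begin{equation}\label{eq:fixedPoint}
\Psi=\sum_{m\geq1}t^mq_m\big(yG(\La+\Psi)\big)^m\,1 .
\end{equation}
This equation determines $\Psi$ order by order in $t$. By
Proposition~\ref{prop:decomposition}, $\Phi$ satisfies the same equation. Hence
$\Phi=\Psi$, which is~\eqref{eq:refined} for $\omega=w$.

For $\omega=w^*$, put
$H_m=q_m^{-1}\sum_{M\in\CC^{[m]}}w^*(M)\,t^{|M|}\kappa(M)$.
Proposition~\ref{prop:decomposition} and duality give, respectively,
\[
H_m=t^m\,\Theta\big(yG(\La+\Phi^*)\big)^m\,1,\qquad
\Phi^*=\sum_{i\geq1}y^i\,\pi H_i .
\]
This system also determines its solution order by order in $t$. It is satisfied when
$H_m$ is replaced by $\alpha m\,\partial\ln\tau/\partial q_m$ and $\Phi^*$ by $\Psi$.
Indeed, the first equation is then~\eqref{eq:qEquation} divided by $\tau$, and the
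second holds because $\pi\tau=\tau$. Hence $\Phi^*=\Psi$. Summing
\eqref{eq:decomposition} over $m$ and comparing with~\eqref{eq:fixedPoint}
proves~\eqref{eq:refined} for $w^*$.

The coefficient of $t^n$ in $\ln\tau$ is homogeneous of degree $n$ in $\pp$, so
$\Theta\Psi=\alpha t\,\partial\ln\tau/\partial t$. Applying $\Theta$
to~\eqref{eq:refined} thus gives~\eqref{eq:main}. The last assertion is
Lemma~\ref{lem:orientable}.
\end{proof}

Since integral weightings exist, Theorem~\ref{thm:intro} follows
from~\eqref{eq:main} and Proposition~\ref{prop:dictionary}. By Remark~\ref{rem:MON}, the
case $\omega=w^*$ of~\eqref{eq:main} contains \cite[Theorem 5.10]{CD22} for every
coherent MON.

\begin{remark}
The proof shows that
$\sum_Mw^*(M)\vec\kappa(M)=\sum_Mw^*(M^*)\vec\kappa(M)$, since both sums equal $\Psi$.
Bonzom and Nador~\cite{BN23} proved this identity and~\eqref{eq:refined} for two
families of constellations, in answer to a question of La~Croix on duality, and they
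expected both to hold in general. Theorem~\ref{thm:main} confirms this for all $k$ and
all $\qq$.
\end{remark}

\end{document}
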